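\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\def\bs{\bar s}
\def\bt{\bar t}
\def\l{\lambda}
\def\a{\alpha}
\def\k{\kappa}
\def\e{\epsilon}
\def\I{{\rm I}}
\def\II{{\rm II}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\V{{\cal V}}
\def\Z{{\cal Z}}
\def\ev{{\rm ev}}
\def\Res{\mathop{\rm Res}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Factorization of the Correlation Functions of the\\
$q$-Deformed Supersymmetric $t$-$J$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the static correlation functions of the $U_q(gl(2|1))$
supersymmetric $t$-$J$ chain factorize. Consider any operator on $k$
consecutive sites which conserves the particle numbers. Its matrix elements
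between Bethe states are combinations of $\binom{2k}{k}^2$ explicit
determinants, taken at a confluent point. The coefficients do not depend on
the length of the chain, the filling or the states. As a consequence, its
expectation value in any regular Bethe state is a universal polynomial in
finitely many Taylor coefficients of two functions $\rho$ and $\omega$, which
are defined on a two-sheeted spectral plane. This extends the factorization
theorem of Jimbo, Miwa and Smirnov from the XXZ chain to a model solved by the
nested Bethe ansatz. The isotropic $t$-$J$ model is also covered.
\end{abstract}

\section{Introduction}

The Bethe ansatz reduces the spectrum of an integrable chain to a set of
algebraic equations. Correlation functions are harder, because a local
operator turns a Bethe state into a long sum of states which are no longer
eigenstates. A formula for them is most useful when its length depends only on
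the operator, and not on the number of particles.

For the XXZ chain such formulas are known. The norms \cite{Kor82} and the
scalar products \cite{Ize87,Sla89} are determinants, and they lead to multiple
sums and integrals for the correlation functions \cite{KMT}. In 2001, Boos and
Korepin found that the first few of these integrals factorize \cite{BK}. The
work that followed led to the fermionic basis \cite{BJMST} and to the theorem
of Jimbo, Miwa and Smirnov \cite{JMS}: every correlation function is a
polynomial in two functions $\rho$ and $\omega$, and only these functions
depend on the state. Boos and G\"ohmann described $\omega$ by a linear integral
equation \cite{BG}, and the spin-1 chain was reached by fusion \cite{KNS,BS}.

Much less is known for nested models. For the $sl(3)$ chain, correlation
functions on up to three sites were studied in \cite{BHN,RK}. For the
supersymmetric $t$-$J$ model and its $q$-deformation, Zhao, Yang and Zhang
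used the factorizing $F$-matrices to represent scalar products and a two-point
function of adjacent operators by determinants \cite{ZYZ1,ZYZ2}. Their
formulas contain sums over two copies of the permutation group of the Bethe
roots. In 2016, Hutsalyuk et al obtained single determinants for scalar
products and for form factors of one monodromy matrix entry in the rational
$gl(2|1)$ case \cite{HLPRS1,HLPRS2}. These give the form factors of one-site
operators \cite{FS} and a master equation for density correlations \cite{HL}.
Very recently, Fukai proved for a general integrable chain that exterior
products of certain closed forms factorize, and asked whether this accounts
for all local operators \cite{Fuk}. We know of no published theorem which
factorizes all local correlation functions of a nested model.

In this article we prove such a theorem for the $q$-deformed supersymmetric
$t$-$J$ model. It holds for any $q\ne0$ with $q^2\neq1$, any length, filling
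and diagonal twist, and every regular Bethe state. Theorem 2 expresses the
matrix elements of a $k$-site operator through $\binom{2k}{k}^2$ determinants.
Theorem 3 expresses its expectation values as a polynomial in the Taylor
coefficients of two functions. The coefficients are fixed once for each
operator, by a linear system whose size depends only on $k$.

The idea is to put the two kinds of Bethe roots on two copies of the spectral
plane, and to let the shift by $q$ exchange the copies. The Bethe equations
then have the six-vertex form, and a $t$-$J$ site behaves as a fused pair of
two-state sites. We show that matrix elements lie in a finite-dimensional
space of rational functions, and that bordered determinants span this space.

Several ingredients are borrowed. The wave functions are weight functions
\cite{TV}. Shuffle products and vanishing (``wheel'') conditions go back to
Feigin and Odesskii \cite{FO}, and the residue recursion to \cite{Kor82,Smi}.
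Our $\rho$ and $\omega$, including the bordering column, are modelled on
\cite{JMS,BG}, and the splitting of a site on \cite{KNS,BS}. Links between
special sectors of $sl(2|1)$ chains and spin-1 or staggered six-vertex models
were found in \cite{EFS,FM}. The unbordered determinant is a trigonometric
counterpart of that of \cite{HLPRS1}, and we claim no novelty for it.

In section 2 we define the model and its Bethe states. In section 3 we
introduce the space of admissible kernels and bound its dimension. In section
4 we construct a basis of determinants. In section 5 we show that matrix
elements of local operators are admissible. Section 6 contains the two main
theorems and an example, and section 7 the conclusions.

\section{The $q$-deformed supersymmetric $t$-$J$ model}

\subsection{Integrability of the model}

Fix $q\in\mathbb C^*$ with $q^2\ne1$. Let $V=\mathbb C^3$ have the basis
$|0\rangle,|1\rangle,|2\rangle$ (spin up, hole, spin down), and let $e_{ab}$
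be the matrix units. We use the Perk--Schultz solution \cite{PS} of the
Yang--Baxter equation, $R=P\check R$, where $P$ is the ordinary permutation
and
\begin{align}
(qz-q^{-1})\check R(z)={}&(qz-q^{-1})(e_{00}\otimes e_{00}+e_{22}\otimes e_{22})
+(q-q^{-1}z)\,e_{11}\otimes e_{11}\nonumber\\
&+(z-1)\sum_{a\ne b}e_{ab}\otimes e_{ba}
+(q-q^{-1})\sum_{a<b}(z\,e_{aa}\otimes e_{bb}+e_{bb}\otimes e_{aa}).
\label{R}
\end{align}
This is the $U_q(gl(2|1))$ $R$-matrix of \cite{ZYZ2} in ungraded form, up to
normalization, the replacement $q\to-q^{-1}$, a cyclic relabelling of the
states and a diagonal change of basis. The transfer matrix of $N$ sites is
\begin{equation}
\tau(u)={\rm tr}_0\,g_0R_{0N}(\xi_N/u)\cdots R_{01}(\xi_1/u),\qquad
g={\rm diag}(1,\k_1,\k_1\k_2).
\end{equation}
Here $\k_1,\k_2,\xi_i\in\mathbb C^*$ and $\xi_i\ne q^2\xi_j$. The $\xi_i$ may
coincide. When they all do, $\tau(u)$ commutes with the twisted $t$-$J$
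Hamiltonian with density $\check R'(1)$.

We call an operator {\it neutral} if it conserves the number of sites in each
of the three states. Only the neutral part of an operator contributes to an
expectation value. The Jordan--Wigner transformation maps neutral operators on
a block of consecutive sites to neutral operators on the same block.

\subsection{Bethe states}

Let $\Sigma$ be the disjoint union of two copies of $\mathbb C$, the sheets
$\ell=1,2$, and put $\ell'=3-\ell$. Points on the first and second sheet are
often written $\l$ and $\nu$. For $x\in\Sigma$, let $x^\pm$ be the point with
coordinate $q^{\pm1}x$ {\it on the other sheet}. We put
\begin{equation}
(x|y)=\begin{cases}x-y,&\text{same sheet},\\ 1,&\text{otherwise},\end{cases}
\qquad
\theta(x,y)=\begin{cases}1,&\text{same sheet},\\ y-qx,&\text{otherwise}.\end{cases}
\end{equation}
The symbol $\bt$ denotes a list of $M=M_1+M_2$ points, of which the first
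$M_1$ lie on sheet 1 and the others on sheet 2. When a one- or two-point
function such as $r$, $\theta$ or $(\cdot|\cdot)$ has a list or a set as an
argument, the product over its elements is meant. A pair such as
$\k=(\k_1,\k_2)$ is regarded as a function on $\Sigma$ which is constant on
each sheet. ``Antisymmetric'' always means antisymmetric within each sheet.

The shuffle product of antisymmetric functions is
\begin{equation}
(\phi\star\psi)(\bt)=\sum_{\bt=\bt_\I\sqcup\bt_\II}{\rm sgn}(\I,\II)\,
\phi(\bt_\I)\,\psi(\bt_\II)\,\theta(\bt_\I,\bt_\II),
\label{shuffle}
\end{equation}
where the sign is the product of the signs of the shuffles on the two sheets.
For dual functions, whose arguments are called $\bs$, the last factor is
replaced by $\theta(\bs_\II,\bs_\I)$. Both products are associative. For a
function $h$ on $\Sigma$, we write $h\phi$ for $h(\bt)\phi(\bt)$.

\begin{Definition}
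To the site $i$ we attach $w^i_0=\bar w^i_0=1$, with no arguments, and
\begin{gather}
w^i_1(\l)=w^i_2(\l,\nu)=\frac1{\l-\xi_i},\qquad
r_i(\l)=\frac{q\l-q^{-1}\xi_i}{\l-\xi_i},\qquad r_i(\nu)=1,\nonumber\\
\bar w^i_1(\l)=\frac{(q-q^{-1})\xi_i}{q\l-q^{-1}\xi_i},\qquad
\bar w^i_2(\l,\nu)=(q^2-1)\,\l\,\bar w^i_1(\l).
\label{site}
\end{gather}
Put $r_{[i]}=r_1\cdots r_i$ and $r=r_{[N]}$. The vector $|\bt\rangle$ and the
covector $\langle\bs|$ have the components
\begin{align}
W_{a_1\dots a_N}(\bt)&=w^1_{a_1}\star r_{[1]}w^2_{a_2}\star\dots\star
r_{[N-1]}w^N_{a_N},\nonumber\\
\bar W_{a_1\dots a_N}(\bs)&=\bar w^1_{a_1}\star r_{[1]}^{-1}\bar w^2_{a_2}
\star\dots\star r_{[N-1]}^{-1}\bar w^N_{a_N}.
\label{W}
\end{align}
\end{Definition}
The state $|\bt\rangle$ has $M_1-M_2$ holes and $M_2$ down spins. The Bethe
ansatz equations (BAE) are
\begin{equation}
Y(t_j)=1\quad(j=1,\dots,M),\qquad
Y(x)=(-1)^{M_\ell-1}\k_\ell\,r(x)\frac{\theta(\bt,x)}{\theta(x,\bt)}
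\quad(x\text{ on sheet }\ell).
\label{BAE}
\end{equation}

\begin{Definition}
A solution of the BAE is regular if the roots are distinct, non-zero and
different from all $\xi_i,\xi_i^-,\xi_i^{--}$, if $\theta(\bt,\bt)\ne0$, and
if the Gaudin matrix $J_{jl}=\partial\log Y(t_j)/\partial t_l$ is invertible.
\end{Definition}
Here $\xi_i$ is placed on sheet 1. By a Bethe state we always mean one given
by a regular solution. Multiplying (\ref{BAE}) over the roots in $\bt_\II$
gives, for any partition,
\begin{equation}
{\rm sgn}(\I,\II)\,\k(\bt_\II)\,r(\bt_\II)\,\theta(\bt_\I,\bt_\II)
={\rm sgn}(\II,\I)\,\theta(\bt_\II,\bt_\I).
\label{rot}
\end{equation}

The next proposition is the usual nested Bethe ansatz. We include a proof in
order to fix the conventions.

\begin{Proposition}
For a regular solution $\bt$, the vectors $|\bt\rangle$ and $\langle\bt|$ are
right and left eigenvectors of $\tau(u)$ with the same eigenvalue.
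\end{Proposition}

\pf Take first $N=2$, and omit the denominator
$\prod_j(\l_j-\xi_1)(\l_j-\xi_2)$. With $\l_{jl}=\l_j-\l_l$ and similarly for
$\nu$, (\ref{W}) gives $W_{00}=1$ and
\begin{gather*}
W_{10}=W_{20}=\l-\xi_2,\qquad W_{01}=W_{02}=q\l-q^{-1}\xi_1,\qquad
W_{11}=\l_{12}(q\xi_2-q^{-1}\xi_1),\\
W_{21}=\l_{21}(f_1-\xi_2f_2),\qquad W_{12}=\l_{21}(qf_1-q^{-1}\xi_1f_2),\\
W_{22}=\l_{12}\nu_{12}\big[(q+q^{-1})(q^2\l_1\l_2+\xi_1\xi_2)
-q(\xi_1+\xi_2)(\l_1+\l_2)\big],
\end{gather*}
where $f_1=q\l_1\l_2+q^{-1}\xi_1\xi_2-(\xi_1+\xi_2)\nu$ and
$f_2=q(\l_1+\l_2)-(q^2+1)\nu$. Comparing with (\ref{R}), we see that
$\check R(\xi_2/\xi_1)$ maps $W$ to the same vector with $\xi_1$ and $\xi_2$
interchanged. By associativity this exchange relation holds for any two
adjacent sites of any chain.

By (\ref{rot}),
\[
g_{a_1a_1}W_{a_2\dots a_Na_1}(\bt;\xi_2,\dots,\xi_N,\xi_1)
=r_1(\bt)^{-1}W_{a_1\dots a_N}(\bt;\xi_1,\dots,\xi_N).
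\]
Together with the exchange relation this says that
$\tau(\xi_1)=g_1R_{1N}\cdots R_{12}$ has the eigenvalue $r_1(\bt)^{-1}$ on
$|\bt\rangle$. The Yang--Baxter equation lets us move any site to the first
place, so $\tau(\xi_i)$ has the eigenvalue $r_i(\bt)^{-1}$. The operator
$\tau(u)\prod_i(q\xi_i-q^{-1}u)$ is a polynomial of degree at most $N$, and
$\tau(0)$ depends only on $M_1,M_2$ because $R(\infty)$ is triangular.
Interpolation proves the claim for distinct $\xi_i$. A regular solution
persists when the $\xi_i$ are varied, so the general case follows by
continuity.

Equation (\ref{sum}) below, whose proof does not use this proposition, shows
that $\sum_{a,b}\bar W_{ab}(\bs)W_{ab}(\bt)$ is symmetric in $\xi_1,\xi_2$.
The nine functions $W_{ab}$ are linearly independent for generic $\xi_i$.
Hence $\bar W$ obeys the contragredient exchange relation, and the same
argument applies to $\langle\bt|$. \qed

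\section{Admissible kernels}

\subsection{The algebra of kernels}

A {\it kernel} $K$ is a family of rational functions $K_{M_1M_2}(\bs|\bt)$,
$M_1,M_2\ge0$, antisymmetric in $\bs$ and in $\bt$. Both lists have $M_\ell$
points on sheet $\ell$. Kernels are multiplied by taking the shuffle product
in both sets of variables:
\begin{equation}
(K\star K')(\bs|\bt)=\sum\pm K(\bs_\I|\bt_\I)\,K'(\bs_\II|\bt_\II)\,
\theta(\bt_\I,\bt_\II)\,\theta(\bs_\II,\bs_\I).
\label{prod}
\end{equation}
The unit ${\bf 1}$ has the single non-zero component ${\bf 1}_{00}=1$. If
$K_{00}=1$, then $K^{-1}=\sum_n({\bf 1}-K)^{\star n}$, and the sum is finite
in each component. For a function $h$ on $\Sigma$ and
$\a=(\a_1,\a_2)\in(\mathbb C^*)^2$, the maps
\[
K^h=\frac{h(\bt)}{h(\bs)}K,\qquad K^{[\a]}=\a(\bt)K
\]
are automorphisms of the product.

\begin{Definition}
A kernel is tame if, for generic values of the remaining variables,
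\begin{enumerate}
\item[(i)] it is $O(x^{M_{\ell'}-1})$ when one variable $x$ on sheet $\ell$
tends to infinity;
\item[(ii)] it is $O(L^{M-3})$ when two of the $t_j$, on different sheets, are
multiplied by $L\to\infty$;
\item[(iii)] it vanishes when two of the $s_j$, on different sheets, are zero.
\end{enumerate}
It has type $(\beta,\beta')$ if its poles at $s_l=t_j$ are at most simple and
\begin{gather}
\Res_{s=t}K(s,\bs\,|\,t,\bt)=\big(\beta(t)\Theta_L-\beta'(t)\Theta_R\big)K(\bs|\bt),
\label{res}\\
\Theta_L=\theta(t,\bt)\theta(\bs,t),\qquad \Theta_R=\theta(\bt,t)\theta(t,\bs).
\nonumber
\end{gather}
\end{Definition}
Here $s$ and $t$ are the first variables on their common sheet, the residue is
taken in $s$, and $\beta,\beta'$ are constant on each sheet. Type $(0,0)$
means that there are no poles at $s_l=t_j$.

\begin{Proposition}
(a) Products and inverses of tame kernels are tame. If $K$ is tame, so is
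$K^{[\a]}$, and so is $K^h$ for rational $h$ which is finite and non-zero at
$0$ and $\infty$ on both sheets.

(b) If $K$ has type $(\beta,\beta')$ and $K'$ has type $(\beta',\beta'')$,
then $K\star K'$ has type $(\beta,\beta'')$. Moreover $K^h$ has the type of
$K$, and $K^{[\a]}$ has type $(\a\beta,\a\beta')$. The inverse of a kernel of
type $(1,0)$ has type $(0,1)$.
\end{Proposition}

\pf (a) In a term of (\ref{prod}), a variable meets one linear factor $\theta$
for each point of the other part on the other sheet. This gives (i). It also
gives (ii) and (iii) when the two variables are in the same part. If they are
in different parts, they share one factor $\theta$. This factor has been
counted twice in the sum $M-2$ of the two exponents in (i), which gives (ii).
It vanishes at the origin, which gives (iii). The other claims follow at once.

(b) A term of (\ref{prod}) has a pole at $s=t$ only if both variables are in
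the same part. The signs from moving $s$ and $t$ cancel, and so
\[
\Res(K\star K')=(\Res K)\star(\Theta_LK')+(\Theta_RK)\star\Res K'.
\]
For fixed $t$, multiplication by $\Theta_L$ or $\Theta_R$ is an automorphism.
Thus the terms with $\beta'$ cancel and the first claim follows. For
$K'=K^{-1}$ and $K$ of type $(1,0)$ we get
${\bf 1}+(\Theta_RK)\star\Res K^{-1}=0$, which is the last claim. The other
two are immediate from (\ref{res}). \qed

\subsection{A bound on the dimension}

Let $X=\{\xi_1,\zeta_1,\dots,\xi_k,\zeta_k\}$ consist of non-zero points
$\xi_i$ on sheet 1 and $\zeta_i$ on sheet 2. We call $X$ {\it generic} if its
$2k$ points are distinct and $X\cap X^-=\varnothing$.

\begin{Definition}
For generic $X$, the space $\V(X,\a)$ of admissible kernels consists of the
tame kernels $K$ of type $(\a,1)$ such that
\[
\hat K=(\bs|\bt)\,(\bt|X)\,(\bs|X^-)\,K
\]
is a polynomial, which vanishes whenever $\bt$ or $\bs$ contains a pair
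$\{x,x^-\}$ with $x\in X$.
\end{Definition}

We call a pair of subsets $A,B\subset X$ {\it balanced} if $A^-$ and $B$ have
the same number of points on each sheet. The number of balanced pairs is
\[
\sum_{M_1,M_2}\binom k{M_1}^2\binom k{M_2}^2=\binom{2k}k^2.
\]
For such a pair let $\ev_{A,B}(K)=\hat K(A^-|B)$. Up to a non-zero factor this
is the multiple residue of $K$ at $\bs=A^-$, $\bt=B$.

\begin{Proposition}
An admissible kernel is determined by the numbers $\ev_{A,B}(K)$. In
particular $\dim\V(X,\a)\le\binom{2k}k^2$.
\end{Proposition}

\pf We first prove a statement about polynomials. Let $(x_i,y_i)$,
$i=1,\dots,n$, be pairs of points on opposite sheets, with all $2n$ points
distinct and non-zero. Let $n_\ell$ of the $x_i$ lie on sheet $\ell$. Suppose
that an antisymmetric polynomial $P(\bt)$ has the following properties:
\begin{enumerate}
\item its degree in each variable on sheet $\ell$ is at most
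$d_\ell=M_{\ell'}+n_\ell-1$;
\item it vanishes when $\bt$ contains one of the pairs;
\item if $M_1M_2>0$, either the coefficient of $\l_1^{d_1}\nu_1^{d_2}$ is
zero, or $P=0$ at $\l_1=\nu_1=0$;
\item it vanishes for every $\bt\subset\{x_1,\dots,x_n\}$.
\end{enumerate}
Then $P=0$.

For $n=0$, property 1 and antisymmetry force $M_1=M_2$ and
$P=c\prod_{j<l}\l_{jl}\nu_{jl}$. Then $c=0$, by property 3 if $M>0$ and by
property 4 if $M=0$. For $n>0$, antisymmetry and property 2 give
\[
P(x_n,\bt')=(\bt'|x_n)(\bt'|y_n)P'(\bt').
\]
The polynomial $P'$ has properties 1--4 for the first $n-1$ pairs, so it is
zero by induction. Hence $P=(\bt|x_n)P''$. The polynomial $P''$ also has
properties 1--4 for the first $n-1$ pairs, and so $P=0$.

Now let all $\ev_{A,B}(K)$ vanish, and suppose that $K$ has a non-zero
component. Choose one with $M$ minimal. By (\ref{res}) it has no poles at
$s_l=t_j$, so $(\bt|X)(\bs|X^-)K$ is a polynomial. It has properties 1--3 in
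$\bt$ for the pairs $(x,x^-)$, and in $\bs$ for the pairs $(x^-,x)$,
$x\in X$. Applying the statement first in $\bt$, with $\bs=A^-$, and then in
$\bs$, we find that it is zero. This is a contradiction. \qed

\section{The bordered determinants}

Let $p_s(x)=x/(s-x)$ for $x$ on the sheet of $s$, and $p_s(x)=0$ on the other
sheet. We put
\begin{gather}
\Phi(x)=\frac{(x|\bs)}{(x|\bt)},\qquad E_s(x)=p_s(x)-p_s(x^-),\nonumber\\
\M_{jl}=\frac1{t_j}\Big[\a(t_j)\,\Phi(t_j^-)\,E_{s_l}(t_j)
+\Phi(t_j^+)\,E_{s_l}(t_j^+)\Big],\label{M}\\
c_y(t)=\begin{cases}\a(y)\Phi(y^-)/(t-y),&t\text{ on the sheet of }y,\\
-\Phi(y)/(t-y^-),&\text{otherwise}.\end{cases}\nonumber
\end{gather}

\begin{Definition}
For a balanced pair $A,B\subset X$, the kernel $\D_{A,B}$ is
\begin{equation}
\D_{A,B}(\bs|\bt)=\theta(\bt,\bt)\,\frac{\Phi(A)}{\Phi(B^-)}\,
\det\begin{pmatrix}\M_{jl}&c_y(t_j)\\ E_{s_l}(x)&0\end{pmatrix},
\label{D}
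\end{equation}
where the bordering rows are labelled by $x\in A\setminus B$ and the bordering
columns by $y\in B\setminus A$, in a fixed order.
\end{Definition}
Write $\D=\D_{\varnothing,\varnothing}$ and define
\begin{equation}
\rho(x)=\frac{\Phi(x)}{\Phi(x^-)},\qquad
\omega(x,y)=-\frac{\Phi(x)}{\Phi(y^-)}\sum_{j,l=1}^M
E_{s_l}(x)\,(\M^{-1})_{lj}\,c_y(t_j).
\label{omega}
\end{equation}
The formula for a block determinant gives
\begin{equation}
\D_{A,B}=\D\prod_{x\in A\cap B}\rho(x)\,
\det_{x\in A\setminus B,\ y\in B\setminus A}\omega(x,y).
\label{wick}
\end{equation}

\begin{Proposition}
For generic $X$, every $\D_{A,B}$ belongs to $\V(X,\a)$.
\end{Proposition}

\pf Antisymmetry is clear. We check the other conditions in turn.

{\it Poles at $X$ and $X^-$.} Absorb $\Phi(x)$ into the row $x$ and
$1/\Phi(y^-)$ into the column $y$. The entries of this column become
$\a(y)/(t_j-y)$ or $-\rho(y)/(t_j-y^-)$. Each point $x\in A\cup B$ now enters
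through one object only: a row, a column, or a factor $\rho(x)$. This object
has at most simple poles at $t_j=x$ and $s_l=x^-$. It is regular at $t_j=x^-$
and $s_l=x$, because $\Phi(x)$ vanishes at $s_l=x$ and $\rho(x)$ at $t_j=x^-$.

{\it Other poles.} In (\ref{M}) the pole at $t_j=0$ is cancelled by $E$, and
those at $s_l=t_j^\pm$ by $\Phi$. There remain $s_l=t_j$ and, say,
$t_2=t_1^-$. In the second case put $\varepsilon=t_1-qt_2$ and
$\hat\Phi(x)=(x|t_1)(x|t_2)\Phi(x)$. Only the rows 1 and 2 of $\M$ are
singular. Their polar parts are
\begin{equation}
\frac{q\,\a(t_1)\hat\Phi(t_1^-)}{t_1\varepsilon}\,E_{s_l}(t_1)
\qquad\text{and}\qquad
-\frac{q\,\hat\Phi(t_1)}{t_1\varepsilon}\,E_{s_l}(t_1).
\label{polar}
\end{equation}
Add to row 2 of (\ref{D}) the multiple
$\hat\Phi(t_1)/(\a(t_1)\hat\Phi(t_1^-))$ of row 1. Then multiply row 1 by the
factor $\varepsilon$ contained in $\theta(\bt,\bt)$. All entries are now
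regular at $\varepsilon=0$. Hence $\hat\D_{A,B}$ is a polynomial.

{\it Vanishing at $t_1=x$, $t_2=x^-$.} If $x\notin A\cup B$, the factor
$(\bt|X)$ vanishes and there is no pole to cancel it. Otherwise make the two
row operations above, multiply the object belonging to $x$ by $t_1-x$, and set
$t_1=x$, $t_2=x^-$.
\begin{itemize}
\item The factor $(t_1-x)\rho(x)$ vanishes.
\item The row $x$ is proportional to row 1, which has become a multiple of
$(E_{s_l}(x),0)$.
\item Before the row operations, the column $x$ has the entries $\a(x)$ and
$-\hat\Phi(x)/\hat\Phi(x^-)$ in rows 1 and 2, and zeros elsewhere. After them
it is zero.
\end{itemize}

{\it Vanishing at $s_1=x$, $s_2=x^-$.} The case $x\notin A\cup B$ is as
before. Otherwise the residue at $s_2=x^-$ of the object belonging to $x$ is
proportional to $\Phi(x)$, which vanishes at $s_1=x$.

{\it Type.} Only the entry $\M_{jj}$ has a pole at $s_j=t_j=t$. Its residue is
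$\a(t)\Phi(t^-)-\Phi(t^+)$, and the pair $s_j,t_j$ drops out of $\Phi$. In
terms of the remaining variables,
\[
\Phi(t^-)=\frac{\theta(\bs,t)}{\theta(\bt,t)},\qquad
\Phi(t^+)=\frac{\theta(t,\bs)}{\theta(t,\bt)},
\]
and the prefactor of (\ref{D}) contains $\theta(t,\bt)\theta(\bt,t)$. This
gives (\ref{res}) with $(\beta,\beta')=(\a,1)$.

{\it Tameness.} We use (\ref{D}) as it stands. Row $j$, including its
bordering entries, is linear in the values of $\Phi$ on the sheet opposite to
$t_j$. The bordering rows do not contain $\Phi$. Since the pair is balanced,
$\Phi(A)/\Phi(B^-)$ stays bounded in each of the following limits.

Let a variable $t$ on sheet $\ell$ tend to infinity. Its own row and the
$M_{\ell'}$ rows of the other sheet are $O(t^{-1})$, while
$\theta(\bt,\bt)=O(t^{2M_{\ell'}})$. If instead $s\to\infty$ on sheet $\ell$,
those $M_{\ell'}$ rows gain a factor $s$ and the column of $s$ gains a factor
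$s^{-1}$. This proves (i).

For (ii), $\theta(\bt,\bt)=O(L^{2M-2})$ and all $M$ rows are $O(L^{-1})$. In
the two rows of the large variables the bordering entries are $O(L^{-2})$. For
$x\to\infty$, $E_s(x)$ tends to $-1$ if $s$ is on the sheet of $x$ and to $+1$
otherwise. The leading parts of these two rows are therefore proportional, and
the total is $O(L^{M-3})$.

For (iii), let $s_1=s_2=0$ on different sheets. Then $p_{s_1}+p_{s_2}=-1$ on
all of $\Sigma$. Hence $E_{s_1}+E_{s_2}=0$, and two columns add up to zero.
\qed

\begin{Theorem}
Let $X$ be generic. The matrix $\big(\ev_{A',B'}(\D_{A,B})\big)$, indexed by
balanced pairs, is invertible when $|\a_1|$ and $|\a_2|$ are large. Whenever
it is invertible, the $\D_{A,B}$ form a basis of $\V(X,\a)$.
\end{Theorem}

\pf The second claim follows from Propositions 3 and 4. For the first, let
$\D^\infty_{A,B}$ be the limit of $\D_{A,B}/\a(\bt)$ as $\a_1,\a_2\to\infty$.
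It is enough to show that the matrix of the $\D^\infty_{A,B}$ is invertible.
In this limit
\begin{equation}
\M_{jl}\to\frac{\Phi(t_j^-)}{t_j}E_{s_l}(t_j).
\label{Minf}
\end{equation}
The column $y$, divided by $\Phi(y^-)$, has the entries $1/(t_j-y)$ on the
sheet of $y$ and zeros elsewhere.

Suppose that $\ev_{A',B'}(\D^\infty_{A,B})\ne0$. The location of the poles
gives $A'\cup B'\subset A\cup B$. Assume that equality holds. A point
$y\in B\setminus A$ produces no pole in $\bs$, so $y\in B'\setminus A'$. The
residues at $t_j=y$ for all such $y$ remove all bordering columns. Now let
$x\in A\setminus B$. At $t_j=x$, row $j$ of the remaining matrix is
proportional to the row $x$, and this cancels the pole of $\Phi(x)$. So
$x\in A'\setminus B'$. It follows that $A'\cap B'\subset A\cap B$, with
equality only if $(A',B')=(A,B)$. The matrix is thus triangular when the pairs
are ordered first by $|A\cup B|$ and then by $|A\cap B|$.

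It remains to compute the diagonal entry, at $\bt=B$, $\bs=A^-$. The residue
at $t_j=y\in B\setminus A$ removes row $j$ and the column $y$. For
$x\in A\setminus B$, the residue at $s_l=x^-$ removes the row $x$ and column
$l$. For $x\in A\cap B$, the factor $\rho(x)$ supplies both poles. Since $X$
is generic, all the resulting factors and $\theta(B,B)$ are finite and
non-zero. We are left with the block of (\ref{Minf}) in which $t_j=x$,
$s_l=x'^-$ and $x,x'\in A\cap B$. Here $\Phi(x^-)$ has a simple zero, which is
cancelled by a pole of $E$ exactly when $x=x'$. The block is diagonal with
non-zero entries. \qed

\section{Scalar products and matrix elements}

\subsection{The scalar product}

Put $\Z=\D^\infty_{\varnothing,\varnothing}$. By (\ref{Minf}) it is a
determinant of Izergin type,
\begin{equation}
\Z(\bs|\bt)=\theta(\bs,\bt)\det_{j,l}\,[z_{jl}],\qquad
z_{jl}=\begin{cases}1/(s_l-t_j),&\text{same sheet},\\
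1/(t_j-qs_l),&\text{otherwise}.\end{cases}
\end{equation}
It is the coefficient of $\a_1^{M_1}\a_2^{M_2}$ in $\D$. By Proposition 4 with
$X=\varnothing$, it is tame, has type $(1,0)$, and has poles only at
$s_l=t_j$.

\begin{Proposition}
For each site,
$\ \sum_{a}\bar w^i_a(\bs)\,w^i_a(\bt)=\Z^{-1}\star\Z^{r_i}$.
\end{Proposition}

\pf Write $\xi=\xi_i$ and $K=\Z^{-1}\star\Z^{r_i}$. By Proposition 2, $K$ is
tame and of type $(0,0)$. So $P=K\prod_j(\l_j-\xi)$ is a polynomial in $\bt$.
It has degree at most $M_2$ in each $\l_j$ and at most $M_1-1$ in each
$\nu_j$. By antisymmetry it vanishes unless $M_1=M_2$ or $M_1=M_2+1$.

Let $M_1\ge2$, so that $M_2\geq1$. In both cases $P$ is the product of the two
Vandermonde determinants and a symmetric polynomial in the variables of one
sheet, of degree at most one in each. By (ii) this last polynomial is constant
in $\bt$. Now put $\l_1=\xi$, $\nu_1=\xi^-$, $\l_2=\xi^{--}$. A term of the
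product $\Z^{-1}\star\Z^{r_i}$ contributes to $P$ only if $\l_1\in\bt_\II$ and
$\l_2\in\bt_\I$. It then contains $\theta(\nu_1,\l_1)=0$ or
$\theta(\l_2,\nu_1)=0$, according to the position of $\nu_1$. The Vandermonde
determinants do not vanish identically there, so $P=0$.

Thus only $K_{00}=1$, $K_{10}$ and $K_{11}$ survive. We find them from
$\Z\star K=\Z^{r_i}$. Denote the points of $\bs$ by $\l',\nu'$. Then
\[
K_{10}=\frac{r_i(\l)/r_i(\l')-1}{\l'-\l}=\bar w^i_1(\l')\,w^i_1(\l),\qquad
\Z_{11}=\frac{(\l-q\nu')(\nu-q\l')}{(\l'-\l)(\nu'-\nu)}-1,
\]
and
\[
K_{11}=K_{10}\Big[(\l'-\l)\Z_{11}-\frac{(\l-q\nu)(\nu'-q\l')}{\nu'-\nu}\Big]
=(q^2-1)\l'K_{10}.
\]
This agrees with (\ref{site}). \qed

By (\ref{W}), the scalar product is the product of these one-site kernels,
twisted by $r_{[i-1]}$. The product telescopes:
\begin{equation}
\langle\bs|\bt\rangle=\Z^{-1}\star\Z^r .
\label{sum}
\end{equation}
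This is the Izergin--Korepin--Reshetikhin sum formula for the present model
(cf.\ \cite{Kor82,HLPRS3}).

Let $O$ be a neutral operator on the sites $1,\dots,k$. Using the wave
functions of these $k$ sites, define the kernel
\begin{equation}
K_O=\sum_{a,b\in\{0,1,2\}^k}O_{ab}\,\bar W_a(\bs)\,W_b(\bt).
\label{KO}
\end{equation}
Telescoping over the other $N-k$ sites gives
\begin{equation}
\langle\bs|O|\bt\rangle=K_O\star(\Z^{-1})^{r_{[k]}}\star\Z^r .
\label{off}
\end{equation}
Now let $\bt$ and $\bs$ be regular solutions of the BAE with twists $\k$ and
$\k'$, with no common root, and put $\a=\k'/\k$. Equation (\ref{rot}) for
$\bt$ and $\bs$ moves the last factor of (\ref{off}) to the front and replaces
$r(\bt_\II)/r(\bs_\II)$ by $\a(\bt_\II)$. Therefore
\begin{equation}
\langle\bs|O|\bt\rangle=\F_O(\bs|\bt),\qquad
\F_O=\Z^{[\a]}\star K_O\star(\Z^{-1})^{r_{[k]}} .
\label{F}
\end{equation}
The kernel $\F_O$ no longer refers to the rest of the chain.

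For $k=0$, both $\F_O$ and $\D$ lie in $\V(\varnothing,\a)$ and equal 1 at
$M=0$. Proposition 3 gives
\begin{equation}
\langle\bs|\bt\rangle=\D=\theta(\bt,\bt)\det\M .
\label{sp}
\end{equation}
Let $\tilde Y$ be the function (\ref{BAE}) built from $\bs$ and $\k'$. The BAE
give $\tilde Y(s_l)=1$ and $\tilde Y(t_j)=\a(t_j)\Phi(t_j^-)/\Phi(t_j^+)$, so
\begin{equation}
\M_{jl}=\begin{cases}
\Phi(t_j^+)\,\dfrac{\tilde Y(t_j)-\tilde Y(s_l)}{s_l-t_j},&\text{same sheet},\\[3mm]
\dfrac{\a(t_j)\Phi(t_j^-)}{t_j-qs_l}+\dfrac{q\,\Phi(t_j^+)}{s_l-qt_j},&\text{otherwise}.
\end{cases}
\label{Mreg}
\end{equation}
We use this form of $\M$ for Bethe states, since it is regular at $s_l=t_j$.
For $\bs=\bt$ and $\a=1$ it reduces to
\begin{equation}
\M_{jl}=-(t_l/t_j)J_{jl}.
\label{gaudin}
\end{equation}

\subsection{Splitting of the sites}

The poles of $\F_O$ correspond to the set
\[
X^0=\{\xi_1,\xi_1^-,\dots,\xi_k,\xi_k^-\},
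\]
which is not generic. We therefore replace $\xi_i^-$ by an independent point
$\zeta_i$ on sheet 2. For $i\le k$, omitting the index $i$, we deform
(\ref{site}) to
\begin{gather}
r(\l)=\frac{q\l-\zeta}{\l-\xi},\qquad r(\nu)=\frac{\nu-q^{-1}\xi}{\nu-\zeta},
\qquad \gamma=\frac{q\zeta-\xi}{q(q\xi-\zeta)},\nonumber\\
w_1=\frac1{\l-\xi},\qquad w_2=w_1\Big(1+\gamma\,\frac{q\l-\zeta}{\nu-\zeta}\Big),
\label{split}\\
\bar w_1=\frac{(q-q^{-1})\xi}{q\l-\zeta},\qquad
\bar w_2=(q^2-1)\,\bar w_1\Big(\l+\gamma\,\frac{\nu(\l-\xi)}{\nu-q^{-1}\xi}\Big).
\nonumber
\end{gather}
At $\zeta=\xi^-$ we have $\gamma=0$ and recover (\ref{site}). The constant
$\gamma$ is chosen so that the numerators of $w_2$ and $\bar w_2$ vanish at
both $(\l,\nu)=(\xi,\xi^-)$ and $(\zeta^-,\zeta)$. We define
$\F_O(X,\a)$ by (\ref{KO}) and (\ref{F}) with these functions.

\begin{Proposition}
For generic $X$, the kernel $\F_O(X,\a)$ belongs to $\V(X,\a)$.
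\end{Proposition}

\pf The functions $w_a$ satisfy (i) and (ii), and the $\bar w_a$ satisfy (i)
and (iii). The proof of Proposition 2(a) applies to $W$ and $\bar W$
separately, so $K_O$ and hence $\F_O$ are tame. The three factors in (\ref{F})
have the types $(\a,0)$, $(0,0)$ and $(0,1)$, so $\F_O$ has type $(\a,1)$. Its
other poles are simple and lie at $t_j\in X$ and $s_l\in X^-$.

Let $x\in\{\xi_i,\zeta_i\}$. Each term of $\F_O$ divides the variables into
three groups: those to the left of site $i$, those at site $i$, and those to
its right. The left group has no pole at $t=x$ or $s=x^-$. The right group
carries $r_i(t)$, which vanishes at $t=x^-$, and $1/r_i(s)$, which vanishes at
$s=x$.

Put $t_1=x$, $t_2=x^-$ in $\hat\F_O$. A term vanishes if $t_1$ is in the left
group, if $t_2$ is in the right group, or if both are at site $i$. In every
other case $t_2$ lies in a group to the left of $t_1$, and the term contains
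$\theta(t_2,t_1)=0$. Put next $s_1=x$, $s_2=x^-$. A term vanishes if $s_2$ is
in the left group, if $s_1$ is in the right group, or if both are at site $i$.
In every other case it contains $\theta(s_2,s_1)=0$. \qed

\section{Determinant representation and factorization of the correlation
functions}

\subsection{Matrix elements of local operators}

For a neutral operator $O$ on the sites $1,\dots,k$, define $C_{A,B}(X,\a)$ as
the solution of the $\binom{2k}k^2$ linear equations
\begin{equation}
\sum_{A,B}C_{A,B}\;\ev_{A',B'}(\D_{A,B})=\ev_{A',B'}(\F_O).
\label{system}
\end{equation}
These equations involve (\ref{D}) and (\ref{F}) with at most $2k$ roots. By
Theorem 1, the $C_{A,B}$ are well defined rational functions of $X$ and $\a$.
They depend on nothing else except $O$ and $q$.

\begin{Theorem}
Let $N\ge k$. Let $|\bt\rangle$ and $\langle\bs|$ be Bethe states with the
same particle numbers, with twists $\k$ and $\k'$, and with no common root.
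Then
\begin{equation}
\langle\bs|O|\bt\rangle=\lim_{(X,\a)\to(X^0,\,\k'/\k)}\
\sum_{A,B}C_{A,B}(X,\a)\;\D_{A,B}(\bs|\bt;X,\a).
\label{main1}
\end{equation}
\end{Theorem}
Here the sum runs over the balanced pairs, and the limit is taken through
generic $X$ and $\a$ with the roots kept fixed. It may be computed as the
constant term of a Laurent series along a generic line.

\medskip
\pf Propositions 3, 4 and 6 and equation (\ref{system}) give the identity of
rational functions
\begin{equation}
\F_O(X,\a)=\sum_{A,B}C_{A,B}(X,\a)\,\D_{A,B}(X,\a).
\label{ident}
\end{equation}
The roots avoid $\xi_i,\xi_i^-,\xi_i^{--}$, so the left side is continuous at
$(X^0,\k'/\k)$. By (\ref{F}) its value there is the matrix element. \qed

\subsection{Expectation values}

Let $\bt$ be a regular solution with twist $\k$. For small $\e$, let $\bs(\e)$
be the solution with twist $(1+\e)\k$ such that $\bs(0)=\bt$. Let $\rho_\e(x)$
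and $\omega_\e(x,y)$ be the functions (\ref{omega}) for $\bs=\bs(\e)$ and
$\a_1=\a_2=1+\e$, with $\M$ in the form (\ref{Mreg}). By (\ref{gaudin}), $\M$
is invertible at $\e=0$. Both functions are therefore holomorphic near $\e=0$
and $x,y\in X^0$.

\begin{Theorem}
For every neutral operator $O$ on the sites $1,\dots,k$ there is a polynomial
$P_O$ in finitely many variables, depending only on $O$, $q$ and
$\xi_1,\dots,\xi_k$, with the following property. For every $N\ge k$, every
twist and every Bethe state,
\begin{equation}
\frac{\langle\bt|O|\bt\rangle}{\langle\bt|\bt\rangle}
=P_O\Big(\partial_\e^m\partial_x^n\rho_\e(x),\
\partial_\e^m\partial_x^n\partial_y^{n'}\omega_\e(x,y)\Big)
\Big|_{\e=0;\ x,y\in X^0}.
\label{main2}
\end{equation}
The degree of $P_O$ in the derivatives of $\omega$ is at most $k$.
\end{Theorem}
For the homogeneous chain $\xi_i=1$, the points $x,y$ take only two values:
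$1$ on the first sheet and $q^{-1}$ on the second.

\medskip
\pf Choose a line $X(\delta)$ with $X(0)=X^0$ whose general point is generic,
and put $\a_1=\a_2=1+\e$. By Theorem 1 the determinant of (\ref{system}) does
not vanish identically in $(\delta,\e)$. So the $C_{A,B}$ are rational in
$(\delta,\e)$. Expand them in Laurent series in $\delta$, whose coefficients
are rational in $\e$, and then expand these in $\e$. Define $P_O$ by
\begin{equation}
P_O=[\e^0][\delta^0]\sum_{A,B}C_{A,B}\prod_{x\in A\cap B}\rho_\e(x)\,
\det_{x\in A\setminus B,\ y\in B\setminus A}\omega_\e(x,y),
\label{PO}
\end{equation}
where $A,B\subset X(\delta)$ and the brackets extract constant terms. The
poles of $C_{A,B}$ have finite orders which do not depend on the state. Thus
$P_O$ is a polynomial of the stated kind. Its degree in $\omega$ is at most
$k$, because $A\setminus B$ and $B\setminus A$ are disjoint subsets of $X$ of
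equal size.

Suppose first that all components of $\dot s=d\bs/d\e|_{\e=0}$ are non-zero.
Then $\bs(\e)$ and $\bt$ have no common root for small $\e\ne0$. By
(\ref{wick}), (\ref{F}), (\ref{sp}) and (\ref{ident}), the coefficient
$[\delta^0]$ of the sum in (\ref{PO}) equals
\[
\langle\bs(\e)|O|\bt\rangle\big/\langle\bs(\e)|\bt\rangle .
\]
By (\ref{sp}) and (\ref{gaudin}), the denominator tends to
$(-1)^M\theta(\bt,\bt)\det J\ne0$. The ratio is therefore holomorphic at
$\e=0$, and (\ref{main2}) follows.

To remove the assumption, note that the step from (\ref{sum}) and (\ref{off})
to (\ref{F}), (\ref{sp}) and (\ref{Mreg}) used only the BAE. It did not use
the form of the function $r$ in the factor $\Z^r$. In this factor and in the
BAE, replace $r$ by $(1+\phi)r$. Here $\phi$ is a polynomial on each sheet,
linear in parameters $\phi_1,\dots,\phi_M$, with $\phi(t_j)=0$ and
$\phi'(t_j)=\phi_j$. Then $\bt$ is still a solution, and
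\[
\dot s=-\big(J+{\rm diag}(\phi_j)\big)^{-1}(1,\dots,1)^T .
\]
Each $\dot s_j$ is rational in the parameters and behaves as $-1/\phi_j$ when
they are all large. So all $\dot s_j$ are non-zero for generic small
parameters, and (\ref{main2}) holds for these, with its left side defined by
(\ref{sum}) and (\ref{off}). Both of those kernels have type $(0,0)$, so they
are regular at $\bs=\bt$ and continuous in the $\phi_j$. The right side of
(\ref{main2}) is continuous by (\ref{Mreg}). Letting $\phi_j\to0$ completes
the proof. \qed

{\bf Remark:} The cyclic relation in the proof of Proposition 1 moves any
block of consecutive sites to the front, so Theorem 3 gives every static
correlation function. The function of two adjacent generators treated in
\cite{ZYZ2} is a case with $k=2$. It needs at most 36 determinants, whatever
the number of particles, and it is at most quadratic in $\omega$. For fixed
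$k$, the Taylor coefficients in (\ref{main2}) are found by solving a bounded
number of linear systems with the Gaudin matrix.

\subsection{An example}

Take $k=1$, $X=\{\xi,\zeta\}$ and the hole density $O=e_{11}$. We claim that
\begin{equation}
\F_{e_{11}}=\frac{q^2-1}{q^2-\a_1\a_2}
\Big(\D_{\{\xi\},\{\zeta\}}-\frac{\a_2\,\xi}{q\,\zeta}\,\D_{\{\zeta\},\{\xi\}}\Big).
\label{ex}
\end{equation}
All terms vanish at $M=0$. For $(M_1,M_2)=(1,0)$, the two determinants are
$\xi$ and $\a_1\zeta/q$, divided by $(t-\xi)(s-\zeta^-)$. For $(0,1)$, they
are $\a_2\xi/q$ and $\zeta$, divided by $(t-\zeta)(s-\xi^-)$. So (\ref{ex})
holds in these components.

By the proof of Proposition 3, the difference of the two sides in the
component $(1,1)$ is then a multiple of $\bar w_2w_2$. This function has a
non-zero limit as $\bs\to\infty$, while the left side of (\ref{ex}) tends to
zero. So does $\D_{\{\zeta\},\{\xi\}}$. Indeed, in the limit its bordering
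column is proportional to $(\a_1,-1,0)^T$, and so is the combination of the
other two columns whose last entry vanishes. The other determinant is treated
by interchanging the sheets. Hence (\ref{ex}) holds by Proposition 3.

Setting $\zeta=\xi^-$ and $\a\to1$ gives
\[
\langle e_{11}\rangle=\omega_0(\xi,\xi^-)-\omega_0(\xi^-,\xi).
\]
This can be checked. The matrix $G_{jl}=J_{jl}t_l$ is symmetric. Let
$\sigma_j=1$ on sheet 1 and $\sigma_j=-1$ on sheet 2, and let
$v_j=t_jr_1'(t_j)/r_1(t_j)$. By (\ref{omega}) and (\ref{gaudin}), the right
side equals $v^TG^{-1}\sigma$. For the homogeneous chain
$G(1,\dots,1)^T=Nv$, and we obtain $(M_1-M_2)/N$, as translation invariance
requires.

\subsection{The isotropic model}

Theorems 1--3 also hold for the $gl(2|1)$ invariant $t$-$J$ model. Let $x^\pm$
have the coordinate $x\pm\hbar$ on the other sheet, and let
$\theta(x,y)=y-x-\hbar$ for points on different sheets. Take $p_s(x)=1/(s-x)$
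and drop the factor $1/t_j$ in (\ref{M}). Replace (\ref{split}) by
\begin{gather*}
r(t)=\frac{(t|\xi^-)(t|\zeta^-)}{(t|\xi)(t|\zeta)},\qquad
w_1=\frac1{\l-\xi},\qquad \bar w_1=\frac{2\hbar}{\l-\zeta^-},\qquad
\gamma=\frac{\zeta-\xi^-}{\xi-\zeta^-},\\
w_2=w_1\Big(1+\gamma\frac{\l-\zeta^-}{\nu-\zeta}\Big),\qquad
\bar w_2=2\hbar\,\bar w_1\Big(1+\gamma\frac{\l-\xi}{\nu-\xi^-}\Big).
\end{gather*}
The origin now plays no role, and condition (iii) is replaced by condition
(ii) for $\bs$. For $\D_{A,B}$ this condition holds because $p_s\simeq1/s$ is
constant on its sheet for large $s$, so that the two columns concerned have
proportional leading parts. All other steps are the same with additive shifts.

\section{Conclusion and outlook}

We have shown that the static correlation functions of the $q$-deformed
supersymmetric $t$-$J$ model factorize as those of the XXZ chain do. The
length, the filling, the twist and the state enter only through $\rho$ and
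$\omega$. The proof rests on the fact that the matrix elements of $k$-site
operators and the bordered determinants obey the same conditions, whose
solutions form a space of dimension $\binom{2k}k^2$. Since $P_O$ does not
depend on $N$, a correlation function has a thermodynamic limit whenever the
finitely many Taylor coefficients in (\ref{main2}) have one.

The coefficients $C_{A,B}$ are given here by the finite system (\ref{system}),
and we have no closed formula for them. One expects that they can be generated
by creation operators, as in \cite{BJMST}. We have not treated singular
solutions of the BAE or finite temperature. The splitting (\ref{split}) also
suggests an extension to the supersymmetric $U$ model, whose sites carry the
four-dimensional representations of $U_q(gl(2|1))$.

\end{document}
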